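\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The Continuous Smoluchowski Equation from Two-Particle Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Yaghouti, Rezakhanlou and Hammond showed that, in dimension $d\ge3$, coagulating Brownian particles with real masses are described in the kinetic limit by the continuous Smoluchowski equation. We give a short, self-contained proof of their theorem. The distribution of close pairs is bounded from below by comparison with two isolated particles, and a weighted total of it is bounded from above by a Coulomb energy inequality. The two bounds agree, and this determines the distribution. No correlation bound on three or more particles is needed, so the structural conditions on the coefficients that such bounds require can be dropped.

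\section{Introduction}

Consider a large population of small particles that diffuse in $\R^d$ and merge in pairs when they come close. Smoluchowski's theory predicts that the density $f_n(x,t)$ of particles of mass $n\in(0,\infty)$ satisfies
\begin{equation}\label{pde}
\frac{\partial f_n}{\partial t}=d(n)\Delta f_n+\frac12\int_0^n\beta(m,n-m)f_mf_{n-m}\,dm-f_n\int_0^\infty\beta(m,n)f_m\,dm .
\end{equation}
To derive this from a particle model, one must show that the number of close pairs is a product of densities, times a factor accounting for the pairs that have just merged. This assertion is called the Stosszahlansatz.

Lang and Nguyen \cite{LN} treated a constant diffusion rate, and Sznitman \cite{S} treated annihilating spheres. Norris \cite{N} outlined a derivation with mass-dependent diffusion. Hammond and Rezakhanlou \cite{HR1} derived the equation for integer masses, in a proof revisited in the survey \cite{H}. Yaghouti, Rezakhanlou and Hammond \cite{YRH} simplified that argument and extended it to real masses. They apply It\^o's formula to a functional of pairs of particles. The resulting error terms involve up to four particles, and are controlled by a correlation inequality.

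The purpose of this article is to prove the main theorem of \cite{YRH} without estimating such terms. We split the Stosszahlansatz into two inequalities. In the upper bound, the effect of a third particle has a favourable sign and is discarded. In the lower bound, it is controlled by the fact that there are fewer coagulations than particles. We thereby avoid the correlation inequality, the martingale estimate for the pair functional, and the derivative bounds for the two-particle problem. No result of the papers above is used.

We now describe the model. Fix $d\ge3$, and a function $h_n(x)\ge0$ on $U=\R^d\times(0,\infty)$ with total integral $Z\in(0,\infty)$. The index $N$ of the model and the interaction range $\e$ are related by
\[
\theta N=Z,\qquad\text{where }\theta=\e^{d-2}.
\]
The initial number $\cN$ of particles equals $N$ in the {\em deterministic} model. In the {\em random} model it has mean $N$ and variance $o(N^2)$. Given $\cN$, the initial locations and masses $(x_i,m_i)$ are independent, with density $h/Z$.

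Particle $i$ performs a Brownian motion with generator $d(m_i)\Delta$. The unordered pair $\{i,j\}$ coagulates at rate
\[
\alpha(m_i,m_j)V_\e(x_i-x_j),\qquad V_\e(x)=\e^{-2}V(x/\e).
\]
When it does, with probability $m_i/(m_i+m_j)$ particle $j$ is removed, while particle $i$ stays in place and takes the mass $m_i+m_j$. Otherwise the roles are exchanged. The empirical measure at time $t$ is
\[
g^\e_t=\theta\sum_i\delta_{(x_i(t),m_i(t))}.
\]
We write $\cP^\e$ for the law of $g^\e_t(dx,dn)\,dt$ on the space of Radon measures on $\R^d\times[0,\infty)^2$, with the vague topology.

\medskip
\noindent{\bf Hypothesis 1.1.}
\begin{itemize}
\item $d:(0,\infty)\to(0,\infty)$ is bounded and continuous.
\item $\alpha:(0,\infty)^2\to(0,\infty)$ is symmetric and continuous.
\item $V\ge0$ is even, H\"older continuous, compactly supported and not identically zero.
\end{itemize}

\noindent{\bf Hypothesis 1.2.} The function $\bar h=\int_0^\infty h_n\,dn$ satisfies
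\[
\iint\bar h(x)\bar h(y)|x-y|^{2-d}\,dx\,dy<\infty .
\]

Write $D(m,n)=d(m)+d(n)$. Let $u=u(\cdot\,;m,n)$ be the solution of
\begin{equation}\label{ueq}
\Delta u=\frac{\alpha(m,n)}{D(m,n)}\,V\,(1+u),\qquad u(z)\to0\ \text{ as }|z|\to\infty
\end{equation}
(see Lemma \ref{lem:u}), and set
\begin{equation}\label{beta}
\beta(m,n)=\alpha(m,n)\int V(z)\big[1+u(z;m,n)\big]\,dz .
\end{equation}

A measurable family of measures $f(x,t,dn)$ is a {\em measure-valued weak solution} of \eqref{pde} with initial data $h$ if two conditions hold. First, for each $\ell$, the functions $\int_0^\ell f(x,t,dn)$ and $\int_0^\infty\!\int_0^\ell\beta(m,n)f(x,t,dn)f(x,t,dm)$ are locally integrable. Second, the measures $g_t=f(x,t,dn)\,dx$ satisfy, for every $t\ge0$ and $J\in C_c^\infty(U\times[0,\infty))$,
\begin{equation}\label{weak}
\begin{split}
\la J_t,g_t\ra={}&\la J_0,h\ra+\int_0^t\big\la(\partial_s+d(n)\Delta_x)J_s,g_s\big\ra\,ds\\
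&+\frac12\int_0^t\!\int_{\R^d}\iint\beta(m,n)\tilde J(x,m,n,s)f(x,s,dm)f(x,s,dn)\,dx\,ds .
\end{split}
\end{equation}
Here $\la\cdot,\cdot\ra$ denotes integration, $J_s=J(\cdot,\cdot,s)$, and
\[
\tilde J(x,m,n,s)=J(x,m+n,s)-J(x,m,s)-J(x,n,s).
\]

\begin{theorem}\label{main}
Let $d\ge3$, and assume Hypotheses 1.1 and 1.2. In both the deterministic and the random model, every limit point of $\cP^\e$ as $\e\to0$ is concentrated on measures $f(x,t,dn)\,dx\,dt$ for which $f$ is a measure-valued weak solution of \eqref{pde}, with initial data $h$ and with $\beta$ given by \eqref{beta}.
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item This is Theorem 1.1 of \cite{YRH} under weaker hypotheses. That paper also requires a function $\phi$ with $\phi$ and $\phi d$ non-increasing, upper bounds on $\alpha$, and local bounds on three Riesz potentials of $h$. It imposes Hypothesis 1.2 on the larger function $\int(n+1)h_n\,dn$. Its second theorem, on absolute continuity in the mass variable, rests on a separate entropy argument that we do not revisit.
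\item We count each pair once, as do \cite{HR1} and \cite{H}. The generator in \cite{YRH} sums over ordered pairs, with a kernel $V_0$ that need not be even, and the equation there has no factor $\frac12$. That model is ours with $V(x)=V_0(x)+V_0(-x)$. Since $u$ is even, our $\frac12\beta$ equals their coefficient $\alpha\int V_0(1+u)$, and \eqref{weak} is their weak equation. The only difference is that their equation for $u$ displays $V_0$ where the full rate $V_0(x)+V_0(-x)$ of the pair should stand. Theorem \ref{main} corrects this slip of normalization.
\end{itemize}

Several ingredients of the proof have earlier sources. The energy inequality of Section 3 is the computation used in Lemma 6.1 of \cite{YRH} to discard extreme masses. Related $L^2$ estimates for the PDE appear in \cite{HR2} and \cite{CDF}. The probabilistic meaning of $u$ is explained in \cite{H}. Comparison with independent Brownian particles goes back at least to \cite{S}. Van den Berg and Kesten \cite{BK} computed a pair density for coalescing random walks by going back a short time and reversing two independent paths. Deleting a particle to gain independence is the familiar cavity device. What we believe to be new is that a suitable kernel makes the energy inequality sharp, so that a lower bound alone identifies the limit.

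Section 2 reduces the Stosszahlansatz to three propositions. Section 3 proves the energy inequality. Section 4 applies it to construct the macroscopic densities and to prove the upper bound. Section 5 proves the lower bound, and Section 6 derives the equation.

\section{Outline of the proof}

Since $\theta\cN\to Z$ in probability, replacing $\cN$ by $\min(\cN,2N)$ does not change the limit points of $\cP^\e$. We therefore assume that $\theta\cN\le2Z$. Sums over $i,j$ run over ordered pairs of distinct particles present at the time in question. Constants $C$ do not depend on $\e$.

Our main object is the empirical measure of close pairs. For a function $F(t,x,z,m,n)$ on $\Sigma=[0,\infty)\times\R^d\times\R^d\times(0,\infty)^2$, put
\[
\pi^\e_t(F)=\theta^2\e^{-d}\sum_{i,j}F\Big(t,x_i,\frac{x_i-x_j}{\e},m_i,m_j\Big),\qquad
\Pi^\e(F)=\int_0^\infty\pi^\e_t(F)\,dt .
\]
We abbreviate $\alpha(m,n)V(z)$ to $\alpha V$. Because $\theta\e^{-d}=\e^{-2}$, the quantity $\frac12\pi_t^\e(\alpha V)$ is $\theta$ times the total coagulation rate. There are at most $\cN$ coagulations, so
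\begin{equation}\label{count}
\bE\,\Pi^\e(\alpha V)\le4Z .
\end{equation}
For a test function $J$, It\^o's formula gives
\begin{equation}\label{ito}
\la J_t,g^\e_t\ra=\la J_0,h\ra+\int_0^t\big\la(\partial_s+d(n)\Delta_x)J_s,g^\e_s\big\ra\,ds+\frac12\Pi^\e\big(\one_{[0,t]}\,\alpha V\tilde J\big)+R^\e_t ,
\end{equation}
where $\bE\sup_{t\le T}|R^\e_t|\to0$ for each $T$. Indeed, $R^\e$ has three parts. The first is $\la J_0,g_0^\e-h\ra$, which vanishes by the law of large numbers. The second comes from replacing $x_j$ by $x_i$ in the jump of a coagulating pair, and is at most $C\e\,\Pi^\e(\alpha V)$. The third is a martingale with quadratic variation at most $C(1+T)\theta$, since there are at most $2Z/\theta$ particles and at most $2Z/\theta$ jumps, each of size $O(\theta)$.

The task is thus to find the limit of $\Pi^\e$. For $L\ge1$, fix a continuous function $\chi_L$ of compact support in $(0,\infty)$, with $\one_{[1/L,L]}\le\chi_L\le1$.

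\begin{prop}\label{prop:limit}
Every sequence $\e\to0$ has a subsequence along which the pairs $(g^\e,\Pi^\e)$ can be realized on one probability space so that the following hold almost surely.
\begin{itemize}
\item $\Pi^\e$ converges vaguely to a Radon measure $\Pi$ on $\Sigma$.
\item For almost every $t$, $g_t^\e$ converges weakly on $U$ to a measure $g_t=f(x,t,dn)\,dx$.
\end{itemize}
Moreover, $\rho^L_t(x)=\int\chi_L(n)f(x,t,dn)$ satisfies $\bE\int_0^T\|\rho^L_t\|_{L^2}^2\,dt<\infty$ for all $L$ and $T$.
\end{prop}

For such a limit, define
\[
\Pi_*=\big[1+u(z;m,n)\big]\,f(x,t,dm)\,f(x,t,dn)\,dz\,dx\,dt .
\]
The Stosszahlansatz takes the following form.

\begin{theorem}\label{stoss}
Almost surely, $\Pi=\Pi_*$.
\end{theorem}

To state the two bounds that prove it, let $H_0(x)=c_d|x|^{2-d}$ be the Green function of $-\Delta$. For $r>0$, set
\[
H_r(x)=c_d\big(r^2+|x|^2\big)^{1-d/2},\qquad
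\xi_r(x)=-\Delta H_r(x)=c_d\,d(d-2)\,r^2\big(r^2+|x|^2\big)^{-1-d/2}.
\]
Then $\xi_r(x)=r^{-d}\xi_1(x/r)$ is a positive probability density, $H_0*\xi_r=H_r$, and $H_r\uparrow H_0$ as $r\downarrow0$. Define the strictly positive continuous function
\[
\Phi(z,m,n)=D(m,n)\,\xi_1(z)+\alpha(m,n)V(z)H_1(z).
\]

\begin{prop}[Upper bound]\label{prop:upper}
For every $T$, the quantity $\bE\,\Pi(\one_{[0,T)}\Phi)$ is finite, and
\[
\bE\,\Pi(\one_{[0,T)}\Phi)\le\bE\int_0^T\!\int_{\R^d}\iint D(m,n)f(x,t,dm)f(x,t,dn)\,dx\,dt .
\]
\end{prop}

\begin{prop}[Lower bound]\label{prop:lower}
Almost surely, $\Pi\ge\Pi_*$.
\end{prop}

The two bounds match because of the identity \eqref{green} in the next lemma, which contains all that we need to know about $u$.

\begin{lemma}\label{lem:u}
Let $b$ be a Brownian motion with generator $\Delta$ started at $0$, and let $a=\alpha(m,n)/D(m,n)$. The unique solution of \eqref{ueq} is given by
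\begin{equation}\label{fk}
1+u(z;m,n)=\bE\exp\Big(-a\int_0^\infty V(z+b_s)\,ds\Big).
\end{equation}
It is jointly continuous, takes values in $(-1,0]$, and satisfies
\begin{equation}\label{green}
\int\Phi(z,m,n)\big[1+u(z;m,n)\big]\,dz=D(m,n).
\end{equation}
\end{lemma}

\begin{proof}
Define $u$ by \eqref{fk}. By transience, the integral in the exponent is finite and continuous in $z$. This gives the continuity and the range of $u$. Writing $V_s=V(z+b_s)$, we have
\[
1-e^{-a\int_0^\infty V_r\,dr}=\int_0^\infty aV_s\,e^{-a\int_s^\infty V_r\,dr}\,ds ,
\]
so the Markov property yields $u=-aH_0*[V(1+u)]$. Hence $u$ is $C^1$ and vanishes at infinity. It follows that $V(1+u)$ is H\"older continuous, so $u$ is $C^2$ and solves \eqref{ueq}. The maximum principle gives uniqueness. Finally, $H_0*\xi_1=H_1$ shows that $\int\xi_1u=-a\int H_1V(1+u)$. Since $\int\xi_1=1$, this is \eqref{green}.
\end{proof}

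\begin{proof}[Proof of Theorem \ref{stoss}]
By \eqref{green}, the right-hand side in Proposition \ref{prop:upper} equals $\bE\,\Pi_*(\one_{[0,T)}\Phi)$. The measure $\Pi-\Pi_*$ is non-negative by Proposition \ref{prop:lower}, so it gives $\one_{[0,T)}\Phi$ zero integral almost surely. As $\Phi>0$ and $T$ is arbitrary, this measure vanishes.
\end{proof}

\section{Energy bounds}

Call a bounded function $w:(0,\infty)\to[0,\infty)$ a {\em weight} if $w(m)/m$ is non-increasing. A weight satisfies
\begin{equation}\label{weight}
\frac{m}{m+n}\,w(m+n)\le w(m),
\end{equation}
and is therefore subadditive. For $H\ge0$, put
\[
\cE(w,H)=\iiint w(m)h_m(x)\bar h(y)H(x-y)\,dm\,dx\,dy .
\]
We use only the weights $w=1$ and $w_L(m)=\one(m<1/L)+\min(m/L,1)$. Note that $w_L\to0$ boundedly as $L\to\infty$. By Hypothesis 1.2 and the choice of $\chi_L$,
\begin{equation}\label{tail}
\cE_L:=\cE(w_L,H_0)\to0,\qquad 1-\chi_L(m)\chi_L(n)\le w_L(m)+w_L(n).
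\end{equation}

\begin{lemma}\label{lem:energy}
Let $w$ be a weight, and let $H\ge0$ be bounded and smooth, with bounded derivatives. Then, for every $T$,
\[
\bE\int_0^T\theta^2\sum_{i,j}w(m_i)\Big[-D(m_i,m_j)\Delta H+\alpha(m_i,m_j)V_\e H\Big](x_i-x_j)\,dt\le4\,\cE(w,H).
\]
\end{lemma}

\begin{proof}
Consider $X=\theta^2\sum_{i,j}w(m_i)H(x_i-x_j)$. Diffusion contributes
\[
\theta^2\sum_{i,j}w(m_i)D(m_i,m_j)\Delta H(x_i-x_j)
\]
to its drift. Now suppose that $k$ and $l$ coagulate, and let $i$ be any other particle.
\begin{itemize}
\item The summands $(k,l)$ and $(l,k)$ disappear.
\item The summand $(i,k)$ is unchanged or disappears, and likewise for $(i,l)$.
\item The summand $(k,i)$ survives with probability $m_k/(m_k+m_l)$, with $w(m_k)$ replaced by $w(m_k+m_l)$. By \eqref{weight} its mean does not increase. The same holds for $(l,i)$.
\end{itemize}
Coagulation therefore contributes at most
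\[
-\theta^2\sum_{i,j}w(m_i)\alpha(m_i,m_j)(V_\e H)(x_i-x_j)
\]
to the drift. The lemma follows from Dynkin's formula, since $X(T)\ge0$ and $\bE X(0)\le4\cE(w,H)$.
\end{proof}

Fix $T$. For $\delta>0$ and a function $W(m,n)$, write
\[
\Xi^\e_\delta(W)=\int_0^T\theta^2\sum_{i,j}W(m_i,m_j)D(m_i,m_j)\,\xi_\delta(x_i-x_j)\,dt .
\]

\begin{cor}\label{cor:energy}
For every weight $w$,
\begin{equation}\label{apriori}
\bE\,\Pi^\e\big(w(m)\Phi\big)\le4\,\cE(w,H_0),\qquad
\bE\,\Xi_\delta^\e\big(w(m)\big)\le4\,\cE(w,H_0).
\end{equation}
If $\e<\delta$, then also
\begin{equation}\label{sharp}
\bE\,\Pi^\e(\one_{[0,T)}\Phi)\le\bE\,\Xi^\e_\delta(1)+4\,\cE(1,H_0-H_\delta)+4Z\theta H_\delta(0).
\end{equation}
\end{cor}

\begin{proof}
By scaling, $[-D\Delta H_\e+\alpha V_\e H_\e](x)=\e^{-d}\Phi(x/\e,m,n)$. The choices $H=H_\e$ and $H=H_\delta$ in Lemma \ref{lem:energy} thus give \eqref{apriori}. For \eqref{sharp}, take $w=1$ and $H=H_\e-H_\delta$, which lies between $0$ and $H_0-H_\delta$. The term containing $\alpha V_\e H_\delta$ has absolute value at most $\theta H_\delta(0)\,\bE\,\Pi^\e(\alpha V)$, and \eqref{count} applies.
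\end{proof}

\section{The macroscopic densities}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
{\bf Step 1.} We first check that particles do not escape from $U$. Let $\varphi_L(x)=1-e^{-|x|^2/L^2}$, so that $\Delta\varphi_L\le2d/L^2$. A coagulation cannot increase $\sum_i[\varphi_L(x_i)+w_L(m_i)]$, because it removes one location and $w_L$ is subadditive. Hence
\[
\bE\la\varphi_L+w_L,g_t^\e\ra\le2\la\varphi_L+w_L,h\ra+Ct/L^2 .
\]
The right-hand side tends to $0$ as $L\to\infty$. So, for each $t$, the mean measures $\bE g_t^\e$ are tight on $U$.

{\bf Step 2.} Let $J^0=1$, and let $J^1,J^2,\dots\in C_c^\infty(U)$ be dense in $C_0(U)$. Put $Y_k^\e(t)=\la J^k,g_t^\e\ra$. These processes are bounded and determine $g^\e$. The process $Y_0^\e$ is monotone. By \eqref{count} and \eqref{ito}, each of the others is, up to a vanishing error, a process whose expected variation on $[0,T]$ is bounded uniformly in $\e$. Helly's theorem shows that the laws of $Y_k^\e$ are tight in $L^1_{loc}[0,\infty)$. The laws of $\Pi^\e$ are tight in the vague topology, by \eqref{apriori} with $w=1$.

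By the theorems of Prokhorov and Skorokhod, we may assume that $\Pi^\e$ and all the $Y_k^\e$ converge almost surely along a subsequence. Along a further subsequence, almost surely, $Y_k^\e(t)$ converges for all $k$ and almost every $t$. Thus $g_t^\e$ has a vague limit $g_t$, and $g_t^\e(U)$ converges. By Step 1 and Fatou's lemma, the limit of $g_t^\e(U)$ is $g_t(U)$. The convergence is therefore weak.

{\bf Step 3.} Regard $\rho_t^L=\int\chi_L(n)g_t(\cdot,dn)$ for now as a measure on $\R^d$. The function $d(\cdot)$ is bounded below on the support of $\chi_L$, so the second bound in \eqref{apriori} gives
\[
\bE\int_0^T\!\iint\xi_\delta(x-y)\,\rho_t^L(dx)\rho_t^L(dy)\,dt\le C_L
\]
for all $\delta$. (Here and below, the diagonal terms of $g^\e_t\otimes g^\e_t$ have total mass $O(\theta)$ and vanish in the limit.) Let $\eta_\delta$ be the uniform probability density on the ball of radius $\delta$. Since $\eta_\delta*\eta_\delta\le C\xi_\delta$, we find that $\bE\int_0^T\|\eta_\delta*\rho_t^L\|_{L^2}^2\,dt$ is bounded uniformly in $\delta$. Let $\delta\to0$. By Fatou's lemma and weak compactness in $L^2$, the measure $\rho_t^L$ has a density for almost every $t$, and $\bE\int_0^T\|\rho_t^L\|^2_{L^2}\,dt<\infty$. As $L$ is arbitrary, the spatial marginal of $g_t$ is absolutely continuous. Disintegration gives $f$.
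\end{proof}

From now on, $\e\to0$ along this subsequence. Estimates that involve only the law of $(g^\e,\Pi^\e)$ remain valid on the new probability space.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
The map $\Pi\mapsto\Pi(\one_{[0,T)}\Phi)$ is vaguely lower semicontinuous, so finiteness follows from \eqref{apriori} and Fatou's lemma. By \eqref{tail}, \eqref{apriori} and symmetry,
\[
\bE\,\Xi_\delta^\e(1)\le\bE\,\Xi_\delta^\e\big(\chi_L(m)\chi_L(n)\big)+8\cE_L .
\]
Insert this in \eqref{sharp} and let $\e\to0$. With $\hat\rho_t^L(x)=\int d(n)\chi_L(n)f(x,t,dn)\le C\rho_t^L(x)$, bounded convergence gives
\[
\bE\,\Pi(\one_{[0,T)}\Phi)\le2\,\bE\int_0^T\!\int(\xi_\delta*\rho_t^L)\,\hat\rho_t^L\,dx\,dt+8\cE_L+4\,\cE(1,H_0-H_\delta).
\]
As $\delta\to0$, the last term vanishes by Hypothesis 1.2, and $\xi_\delta*\rho^L\to\rho^L$ in $L^2(\bP\otimes dt\otimes dx)$. Since
\[
2\rho_t^L(x)\hat\rho_t^L(x)\le\iint D(m,n)f(x,t,dm)f(x,t,dn),
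\]
it remains only to let $L\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop:lower}}

Fix $F\in C_c(\Sigma)$ with $F\ge0$. Choose $T$ and $L$ so that $F$ vanishes unless $t<T$ and $m,n\in[1/L,L]$. Put
\[
\bar F(t,x,m,n)=\int F(t,x,z,m,n)\big[1+u(z;m,n)\big]\,dz .
\]
We shall bound $\Pi^\e(F)$ from below by counting only those pairs that no third particle has disturbed in the recent past. In this section $\delta$ is a time lag, with $\e^2\le\delta\le1$. Constants may depend on $F$, and only those written $C_\delta$ depend on $\delta$. We write $p_t$ for the heat kernel of $\Delta$.

We begin with an isolated pair. Given $q=(x,m)$ and $q'=(y,n)$, let $B$ and $B'$ be independent Brownian motions started at $x$ and $y$, with generators $d(m)\Delta$ and $d(n)\Delta$. Let $\tau$ be the time at which $\int_0^\cdot\alpha(m,n)V_\e(B_r-B'_r)\,dr$ reaches an independent unit exponential variable. For $s\ge0$, set
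\[
S=\frac1\delta\int_\delta^{2\delta}\e^{-d}F\Big(s+r,B_r,\frac{B_r-B_r'}{\e},m,n\Big)\one(r<\tau)\,dr,
\qquad\sigma_s^\e(q,q')=\bE S .
\]

\begin{lemma}\label{lem:pair}
{\rm(a)} There is a constant $\kappa$ such that $\bE[S\,|\,B]$ and $\bE[S\,|\,B']$ have $L^2(\bP)$ norm at most $Cp_{\kappa\delta}(x-y)$. Also $\bE S^2\le C_\delta/\theta$.

{\rm(b)} For each $\gamma>0$, uniformly on $\{|x-y|\ge\gamma\}$, the function $\sigma^\e_s(q,q')$ converges as $\e\to0$ to the bounded continuous function
\[
\sigma_s(q,q')=\frac1\delta\int_\delta^{2\delta}\!\int\bar F(s+r,\zeta,m,n)\,p_{rd(m)}(x-\zeta)\,p_{rd(n)}(y-\zeta)\,d\zeta\,dr .
\]
\end{lemma}

\begin{proof}
We may assume that $m,n\in[1/L,L]$, so that $d(m)$ and $d(n)$ lie between two positive constants.

(a) We have
\[
S\le\bar S:=\frac C\delta\int_\delta^{2\delta}\e^{-d}\,\one\big(|B_r-B'_r|\le C\e\big)\,dr .
\]
For $r\in[\delta,2\delta]$, since $\e^2\le\delta$,
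\[
\bP\big(|B_r-B_r'|\le C\e\,\big|\,B\big)\le C\e^d\,p_{C\delta}(B_r-y).
\]
The identity $p_t^2=(8\pi t)^{-d/2}p_{t/2}$ and the semigroup property give $\bE\,p_{C\delta}(B_r-y)^2\le Cp_{\kappa\delta}(x-y)^2$ for a suitable $\kappa$. Minkowski's inequality now bounds $\bE[\bar S\,|\,B]$ as claimed, and $\bE[\bar S\,|\,B']$ is treated in the same way. From any starting point, $B-B'$ spends expected time at most $C\e^2$ in a ball of radius $C\e$. The Markov property therefore gives $\bE\bar S^2\le C_\delta\,\e^{2-d}\,\bE\bar S\le C_\delta/\theta$.

(b) Let $k_r$ be the transition density of $(B,B')$ on $\R^{2d}$, and $k_r^\e$ that of the same process killed at $\tau$. Both are symmetric, by reversal of the Brownian bridge. With $\mathbf a=(x,y)$ and $\mathbf b=(\zeta,\zeta-\e z)$, we thus have
\[
\bE S=\frac1\delta\int_\delta^{2\delta}\!\iint F(s+r,\zeta,z,m,n)\,k_r^\e(\mathbf b,\mathbf a)\,d\zeta\,dz\,dr .
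\]
Start the pair at $\mathbf b$. The strong Markov property gives
\begin{equation}\label{hunt}
k_r^\e(\mathbf b,\mathbf a)=k_r(\mathbf b,\mathbf a)-\bE_{\mathbf b}\Big[k_{r-\tau}\big((B_\tau,B'_\tau),\mathbf a\big);\ \tau<r\Big].
\end{equation}
By Brownian scaling and \eqref{fk}, $\bP_{\mathbf b}(\tau<\infty)=-u(z;m,n)$. On this event $|B_\tau-B_\tau'|\le C\e$. The last time at which $|B-B'|\le C\e$ is $O(\e^2)$ in probability, by transience and scaling. So, on $\{\tau<\infty\}$, the triple $(\tau,B_\tau,B'_\tau)$ tends to $(0,\zeta,\zeta)$ in probability, uniformly on the support of $F$.

Since $|x-y|\ge\gamma$, the function $(t,\mathbf c)\mapsto k_t(\mathbf c,\mathbf a)$ is bounded and Lipschitz for $t>0$ and $\mathbf c$ within $\gamma/4$ of the diagonal, with constants independent of $\mathbf a$. Hence \eqref{hunt} converges uniformly to $[1+u(z;m,n)]\,k_r((\zeta,\zeta),\mathbf a)$. This proves (b).
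\end{proof}

We now return to the full system. Write $q_i=(x_i,m_i)$ and $\rho_s^{\e,L}=\theta\sum_i\chi_L(m_i(s))\,\delta_{x_i(s)}$.

\begin{lemma}\label{lem:delete}
For every $K>0$,
\begin{multline*}
\bE\Big(\int_0^T\theta^2\sum_{i,j}\sigma_s^\e\big(q_i(s),q_j(s)\big)\,ds-\Pi^\e(F)\Big)^+\\
\le C_\delta\sqrt\theta+CK\sqrt\delta+C\,\bE\int_0^T\big\la(p_{\kappa\delta}*\rho_s^{\e,L}-K)^+,\rho_s^{\e,L}\big\ra\,ds .
\end{multline*}
\end{lemma}

\begin{proof}
{\bf Step 1.} Fix $s$, and write $\bE_s$ and $\bP_s$ for conditioning on the configuration at time $s$. We build the subsequent evolution from independent ingredients. Each particle has a Brownian motion $b_i$ with generator $\Delta$, and moves by $dx_i=\sqrt{d(m_i)}\,db_i$. Each unordered pair has a unit exponential variable $e_{ij}$, and coagulates when its rate, integrated from time $s$, reaches $e_{ij}$. One further uniform variable per pair decides which particle survives.

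Let $B_i=x_i(s)+\sqrt{d(m_i(s))}\,b_i$ be the free path of particle $i$. Let $\tau_{ij}$ and $S_{ij}$ be the variables $\tau$ and $S$ above, formed from $B_i$, $B_j$, $e_{ij}$ and the masses at time $s$.

Let $A_i$ be the event that $i$ takes part in a coagulation during $(s,s+2\delta]$. Let $A_i^j$ be the same event in the system from which $j$ is deleted at time $s$, all other ingredients being kept. Then:
\begin{itemize}
\item[(i)] the pair $(b_i,A_i^j)$ is independent of $(b_j,e_{ij})$;
\item[(ii)] $A_i^j\subset A_i\cup A_j$;
\item[(iii)] outside $A_i^j\cup A_j^i$, particles $i$ and $j$ keep their masses and follow $B_i$ and $B_j$ for the duration $\min(\tau_{ij},2\delta)$.
\end{itemize}
Statement (i) holds by construction. Deleting $j$ has no effect on the other particles before the first coagulation of $j$, which gives (ii). For the same reason, if the first coagulation involving $i$ or $j$ occurs in $(s,s+2\delta]$ and is with a third particle, then $A_i^j$ or $A_j^i$ occurs. This gives (iii).

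Since $F\ge0$, statement (iii) implies
\begin{equation}\label{window}
\frac1\delta\int_{s+\delta}^{s+2\delta}\pi_t^\e(F)\,dt\ \ge\ \theta^2\sum_{i,j}S_{ij}-\theta^2\sum_{i,j}S_{ij}\big(\one_{A_i^j}+\one_{A_j^i}\big).
\end{equation}
The integral of the left-hand side over $s\in[0,T]$ is at most $\Pi^\e(F)$.

{\bf Step 2.} The first term on the right of \eqref{window} has conditional mean $\theta^2\sum_{i,j}\sigma_s^\e(q_i,q_j)$. Summands with no index in common are independent. Summands with exactly one common index $i$ are independent given $b_i$, so their covariance is at most $C_\delta$ by Lemma \ref{lem:pair}(a). The remaining covariances are at most $C_\delta/\theta$. The conditional variance is therefore at most
\[
C_\delta\,\theta^4\big(\cN^3+\cN^2/\theta\big)\le C_\delta\,\theta .
\]
This accounts for the term $C_\delta\sqrt\theta$ in the lemma.

{\bf Step 3.} Put $a_i=\bP_s(A_i)$. By (i), the Cauchy--Schwarz inequality, (ii) and Lemma \ref{lem:pair}(a),
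\[
\bE_s\big[S_{ij}\one_{A_i^j}\big]=\bE_s\Big[\bE_s[S_{ij}\,|\,b_i]\,\one_{A_i^j}\Big]\le C\big(\sqrt{a_i}+\sqrt{a_j}\big)\,p_{\kappa\delta}(x_i-x_j).
\]
The same bound holds with $A_j^i$. Also $S_{ij}=0$ unless $\chi_L(m_i)=\chi_L(m_j)=1$. So the sum subtracted in \eqref{window} has conditional mean at most
\[
C\theta\sum_i\sqrt{a_i}\,\chi_L(m_i)\,\big(p_{\kappa\delta}*\rho_s^{\e,L}\big)(x_i)
\le CK\theta\sum_i\sqrt{a_i}+C\big\la(p_{\kappa\delta}*\rho_s^{\e,L}-K)^+,\rho_s^{\e,L}\big\ra .
\]
There are at most $2Z/\theta$ coagulations. Each involves two particles, and lies in $(s,s+2\delta]$ for a set of $s$ of length at most $2\delta$. Hence
\[
\bE\int_0^T\theta\sum_ia_i\,ds\le8Z\delta,\qquad\text{and so}\qquad\bE\int_0^T\theta\sum_i\sqrt{a_i}\,ds\le C\sqrt\delta
\]
by the Cauchy--Schwarz inequality. Integrating \eqref{window} over $s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
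We let $\e\to0$, $\delta\to0$ and $K\to\infty$ in Lemma \ref{lem:delete}, in this order.

{\bf Step 1.} For almost every $s$, the measure $g_s\otimes g_s$ does not charge $\{x=y\}$. Lemma \ref{lem:pair} and weak convergence then show that $\theta^2\sum_{i,j}\sigma_s^\e(q_i,q_j)$ converges boundedly to $\la\sigma_s,g_s\otimes g_s\ra$. Also $p_{\kappa\delta}*\rho_s^{\e,L}\to p_{\kappa\delta}*\rho_s^L$ uniformly and boundedly. With $I_\delta=\int_0^T\la\sigma_s,g_s\otimes g_s\ra\,ds$, Fatou's lemma gives
\begin{equation}\label{Idelta}
\bE\big(I_\delta-\Pi(F)\big)^+\le CK\sqrt\delta+C\,\bE\int_0^T\!\int(p_{\kappa\delta}*\rho_s^L-K)^+\rho_s^L\,dx\,ds .
\end{equation}

{\bf Step 2.} We claim that $\liminf_{\delta\to0}I_\delta\ge\Pi_*(F)$. Substitute $x=\zeta+\sqrt r\,v$ and $y=\zeta+\sqrt r\,v'$. Then $\la\sigma_s,g_s\otimes g_s\ra$ is the average over $r\in[\delta,2\delta]$ of $\iint\Gamma_r(v,v')\,dv\,dv'$, where
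\begin{gather*}
\Gamma_r(v,v')=\int_{\R^d}\iint G_r(\zeta,m,n)\,f(\zeta+\sqrt r\,v,s,dm)\,f(\zeta+\sqrt r\,v',s,dn)\,d\zeta,\\
G_r(\zeta,m,n)=\bar F(s+r,\zeta,m,n)\,p_{d(m)}(v)\,p_{d(n)}(v').
\end{gather*}
Fix $v$, $v'$, and a time $s$ with $\rho_s^L\in L^2$. We check that $\Gamma_r\to\Gamma_0$ as $r\to0$. We may insert the factor $\chi_L(m)\chi_L(n)$ in the integrand without changing it. The integral then depends continuously on $G_r$ in the supremum norm, with Lipschitz constant $\|\rho_s^L\|_{L^2}^2$. Since $G_r\to G_0$ uniformly, the Stone--Weierstrass theorem reduces us to a fixed integrand $G^1(\zeta)G^2(m)G^3(n)$. For this, the convergence is the continuity of translations in $L^2$. Fatou's lemma in $v$, $v'$ and $s$ now proves the claim, because $\int_0^T\!\iint\Gamma_0\,dv\,dv'\,ds=\Pi_*(F)$.

{\bf Step 3.} Let $\delta\to0$ in \eqref{Idelta}. Since $p_{\kappa\delta}*\rho^L\to\rho^L$ in $L^2(\bP\otimes ds\otimes dx)$, we obtain
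\[
\bE\big(\Pi_*(F)-\Pi(F)\big)^+\le C\,\bE\int_0^T\!\int(\rho_s^L-K)^+\rho_s^L\,dx\,ds .
\]
The right-hand side tends to $0$ as $K\to\infty$. Thus $\Pi(F)\ge\Pi_*(F)$ almost surely. Countably many $F$ suffice to compare two Radon measures, and so $\Pi\ge\Pi_*$.
\end{proof}

\section{Passage to the PDE}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cP$ be the limit of $\cP^\e$ along some sequence, and apply Proposition \ref{prop:limit} to that sequence. By bounded convergence, $g_t^\e\,dt\to g_t\,dt$ vaguely, almost surely. So $\cP$ is the law of $f(x,t,dn)\,dx\,dt$, and we must show that $f$ is a weak solution.

{\bf Step 1.} By Theorem \ref{stoss} and \eqref{beta}, integrating the variable $z$ out of $\alpha V\,\Pi$ gives the measure
\[
\beta(m,n)f(x,t,dm)f(x,t,dn)\,dx\,dt .
\]
This measure is almost surely finite, by \eqref{count} and Fatou's lemma. Together with $g_t(U)\le2Z$, this gives the integrability required of a weak solution.

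Fix $J$ and $t$. The function $\one_{[0,t]}\,\alpha V\tilde J\,\chi_L(m)\chi_L(n)$ is bounded and compactly supported in $\Sigma$, and its discontinuities form a $\Pi$-null set. Its $\Pi^\e$-integral therefore converges to its $\Pi$-integral. Since $\alpha V\le C\Phi$, the bounds \eqref{tail} and \eqref{apriori} and symmetry give
\[
\sup_\e\,\bE\,\Pi^\e\big(\alpha V\,[1-\chi_L(m)\chi_L(n)]\big)\le C\cE_L\to0\qquad\text{as }L\to\infty .
\]
Hence the collision term in \eqref{ito} converges in probability to that in \eqref{weak}. The other terms converge for almost every $t$, by Proposition \ref{prop:limit}. Both sides of \eqref{weak} are continuous in $J$ for the $C^2$ norm, so countably many test functions suffice. Almost surely, then, \eqref{weak} holds for all $J$ and almost every $t$.

{\bf Step 2.} It remains to treat the exceptional times. The right-hand side of \eqref{weak} is continuous in $t$. We may therefore redefine $g_t$ at these times as a vague limit, after which \eqref{weak} holds for every $t$, and $g_0=h$.

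To see that each $g_t$ with $t>0$ has a density, take $0\le\varphi\in C_c^\infty(\R^d)$ and
\[
J(x,n,s)=\chi_L(n)\,\big(p_{(t-s)d(n)}*\varphi\big)(x),\qquad0\le s\le t .
\]
Mollifying in $n$ and cutting off in $x$ approximates $J$, $\partial_sJ$ and $\Delta_xJ$ uniformly, so \eqref{weak} holds for this $J$. We have $(\partial_s+d(n)\Delta_x)J=0$ and $\tilde J(x,m,n,s)\le J(x,m+n,s)$. Letting $L\to\infty$, we find that the spatial marginal of $g_t$ is dominated by the integrable function
\[
\int p_{td(n)}*h_n\,dn+\frac12\int_0^t\!\int_{\R^d}\iint p_{(t-s)d(m+n)}(\cdot-y)\,\beta(m,n)f(y,s,dm)f(y,s,dn)\,dy\,ds .
\]
Thus $g_t=f(x,t,dn)\,dx$ for every $t$, with $f$ modified only on a null set of times.
\end{proof}

\end{document}
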